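\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\tp}{\operatorname{top}}

\title{\bf Free field realization of Drinfeld currents for
$U_{q,p}(\widehat{\g})$ at arbitrary level\\ with three bosons per node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra with $n$ simple roots and let $k\in\C$.
We realize the quadratic relations of the level $k$ Drinfeld currents of
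$U_{q,p}(\widehat\g)$ with $3n$ bosons. Each raising or lowering current is a sum of two
vertex operators. The Serre relations hold on a canonical nonzero subquotient of the Fock
space. For $\g$ of finite type, every highest weight module is a quotient of such a
subquotient. With more bosons, the Serre relations of any disjoint type $A$ subdiagrams hold
on the whole Fock space.
\end{abstract}

\section{Introduction}

The elliptic algebra $U_{q,p}(\widehat{sl}_2)$ is due to Konno \cite{Konno}. Jimbo, Konno,
Odake and Shiraishi \cite{JKOS} obtained the currents of $U_{q,p}(\widehat\g)$ by twisting
those of $U_q(\widehat\g)$ and adjoining a Heisenberg algebra. At level one, free field
realizations are known for all symmetric Cartan matrices \cite{FJ,Jing}. At arbitrary level,
Awata, Odake and Shiraishi \cite{AOS} realized $U_q(\widehat{sl}_N)$ with $N^2-1$ bosons.
From this Kojima \cite{K08} derived the relations of the currents of
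$U_{q,p}(\widehat{sl}_3)$ with eight bosons, for $k\neq0,-3$. His result was extended to
$\widehat{sl}_N$ in \cite{CD,K09}. Superalgebras of type $A$ are treated in \cite{K12,K17}.
We know of no published Wakimoto realization of these algebras at arbitrary level for
general $\g$.

We prove the following for every symmetrizable $\g$ and every level.
\begin{enumerate}
\item The relations listed in the main theorem of \cite{K08} hold on a Fock space of $3n$
bosons. This is $6$ bosons for $sl_3$, $3(N-1)$ for $sl_N$ and $24$ for $E_8$. Toroidal and
indefinite types, level zero and the critical level are included.
\item The Fock vacuum generates the universal smooth module for these relations. Its quotient
by the Serre relations is nonzero and is a module over the full algebra. For $\g$ of finite
type, every highest weight module is therefore a subquotient of a Fock space of $3n$ bosons.
\item Partition the nodes into subdiagrams of types $A_{n_1},A_{n_2},\dots$. With
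$\sum_s n_s(n_s+2)$ bosons, all quadratic relations and the Serre relations inside each
subdiagram hold on the whole Fock space. For $sl_N$ and a single subdiagram this gives back
a realization with $N^2-1$ bosons, as in \cite{AOS,CD,K09}.
\end{enumerate}
The realization and the universal property also hold for general rational structure
functions, in the spirit of Ding and Iohara \cite{DI}.

The Serre relations joining two different subdiagrams fail in general on the whole Fock space.
So outside type $A$ our modules over the full algebra are subquotients of Fock spaces, not
Wakimoto modules in the strict sense. We make no claim about the limit $q\to1$.

The closest precedents for statement 1 are Bao's free fields for toroidal and elliptic quiver
algebras \cite{Bao} and the realization of the Ding--Iohara algebra at general levels by Chen
and Ding \cite{ChD}. We know of no earlier form of statements 2 and 3, although over
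$\C[[\hbar]]$ vacuum modules of arbitrary level were constructed abstractly by Kong \cite{Kong}.
Several of our tools come from elsewhere. The splitting of the currents into two halves
imitates Kashaev's embedding of a Drinfeld double into two Heisenberg doubles \cite{Ka} and
its cluster form \cite{SS,Ip}. The ordered sums are a current version of Feigin's homomorphism
\cite{Ber}. Vertex operators attached to cluster variables are studied in \cite{BBF}.
Statement 2 is modelled on Roitman's embedding of free vertex algebras into lattice vertex
algebras \cite{R}, and its proof uses the symmetric function method of Feigin and
Stoyanovsky \cite{FS}.

Section 2 introduces the bosons. Section 3 realizes the trigonometric currents. Section 4
treats the Serre relations and highest weight modules. Section 5 passes to the elliptic
currents and states the main theorem. The normal ordering is computed in the appendix.

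\section{Boson}

This section fixes the structure functions and the basic vertex operators. Throughout,
$x=z/w$ and $\delta(x)=\sum_{m\in\mathbb Z}x^m$. We fix $\gamma\in\C^*$.

Cut $I=\{1,\dots,n\}$ into intervals, called \emph{chains}, and write $i\sim j$ if $i$ and $j$
lie in the same chain. Fix $q_i\in\C^*$ with $q_i^2\ne1$, constant along each chain. Put
\[
\zeta^0_{ii}(z,w)=\frac{z-q_i^2w}{z-w},\qquad
\zeta^0_{i,i\pm1}(z,w)=\pm(z-q_i^{-1}w)\quad(i\pm1\sim i),
\]
and $\zeta^0_{ij}=1$ otherwise. Let $\rho_{ij}(z,w)$ be homogeneous polynomials, divisible
neither by $z$ nor by $w$, with $\deg\rho_{ij}=\deg\rho_{ji}$ and $\rho_{ii}(1,1)\neq0$. Put
\[
\zeta_{ij}=\zeta^0_{ij}\rho_{ij},\quad G_{ij}=(z-w)^{\delta_{ij}}\zeta_{ij},\quad
g_{ij}(x)=\frac{\zeta_{ji}(w,z)}{\zeta_{ij}(z,w)},\quad \omega_{ij}=g_{ij}(\infty).
\]
Then $g_{ij}(x)g_{ji}(1/x)=1$. Define $g^0_{ij}$ from $\zeta^0$ in the same way. With
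$y_i(x)=(q_ix-1)/(x-q_i)$ we have
\[
g^0_{ii}(x)=y_i(q_ix)\,y_i(x/q_i),\qquad g^0_{i,i\pm1}(x)=y_i(x)^{-1}\quad(i\pm1\sim i).
\]
Each of the substitutions $x\to1/x$ and $q_i\to1/q_i$ inverts $y_i$.

\medskip\noindent{\bf The Cartan case.}
Let $(a_{ij})$ be the Cartan matrix of $\g$, with $b_{ij}=d_ia_{ij}$ symmetric and
$d_i\in\mathbb Z_{>0}$. Assume that $q$ is not a root of unity, and put $q_i=q^{d_i}$,
$\gamma=q^k$. Take as chains any subdiagrams of type $A$, numbered in the usual order.
One-point chains are always allowed. Put $\rho_{ij}=\operatorname{sgn}(j-i)(z-q^{b_{ij}}w)$ if
$i\not\sim j$ and $b_{ij}\ne0$, and $\rho_{ij}=1$ otherwise. For every choice of chains,
\[
g_{ij}(x)=\frac{q^{b_{ij}}x-1}{x-q^{b_{ij}}},\qquad \omega_{ij}=q^{b_{ij}}.
\]

We return to the general case. An \emph{alphabet} is a finite totally ordered set whose
elements have a colour in $I$ and a sign, such that the elements of each sign form an
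interval. For elements $\alpha,\beta$ of colours $i,j$ put
\begin{equation}\label{phi}
\phi_{\alpha\beta}(z,w)=
\begin{cases}
g_{ij}(x)&\alpha<\beta,\ \text{opposite signs},\\
1&\alpha>\beta,\ \text{opposite signs},\\
g^0_{ij}(x)/\rho_{ij}(z,w)&\alpha<\beta,\ \text{equal signs},\\
y_i(x/q_i)/\rho_{ii}(z,w)&\alpha=\beta,\\
1/\rho_{ij}(z,w)&\alpha>\beta,\ \text{equal signs}.
\end{cases}
\end{equation}
In each case $G_{ij}\phi_{\alpha\beta}$ is a polynomial, and
\begin{equation}\label{exch}
G_{ij}(z,w)\phi_{\alpha\beta}(z,w)=(-1)^{\delta_{ij}}G_{ji}(w,z)\phi_{\beta\alpha}(w,z).
\end{equation}

Our alphabet consists of the \emph{letters} $\alpha=(\epsilon,i,s)$ with $\epsilon=\pm$,
$i\le s$ and $i\sim s$. The sign is $\epsilon$ and the colour is $i$. Write
$(i,s)\prec(i',s')$ if $s<s'$, or if $s=s'$ and $i>i'$. The positive letters come first, in
the order $\prec$. The negative letters follow, in the reverse of $\prec$. The Fock space is
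\[
\cF=\C[\,t_\alpha^{\pm1},\ \xi_{\alpha,m},\ \eta_{i,m}\ :\ \alpha\text{ a letter},\ i\in I,\ m\ge1\,].
\]
There is one boson for each letter and one for each node. A chain with $n_s$ nodes thus
contributes $n_s(n_s+2)$ bosons. Put $\xi_\alpha(z)=\sum_m\xi_{\alpha,m}z^m$ and
$\eta_i(z)=\sum_m\eta_{i,m}z^m$.

We now construct vertex operators $A_\alpha=A^\epsilon_{i,s}$ and $K_i^\pm$ with the following
contractions, where $\alpha,\beta$ have colours $i,j$:
\begin{equation}\label{table}
\begin{gathered}
\ct{A_\alpha(z)A_\beta(w)}=\phi_{\alpha\beta}(z,w),\qquad
\ct{K_i^+(z)A_\beta(w)}=g_{ij}(x),\\
\ct{A_\alpha(z)K_j^-(w)}=\omega_{ij}^{-1}g_{ij}(x),\qquad
\ct{K_j^-(w)A_\alpha(z)}=\omega_{ij}^{-1},\\
\ct{K_i^+(z)K_j^-(w)}=g_{ij}(x)/g_{ij}(\gamma^{-2}x).
\end{gathered}
\end{equation}
All other contractions are $1$. For each of these symbols $V$, let
$D_V(z):\cF\to\cF[z^{\pm1}]$ be the ring homomorphism given by
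\[
t_\beta e^{\xi_\beta(w)}\mapsto\ct{V(z)A_\beta(w)}\,t_\beta e^{\xi_\beta(w)},\qquad
e^{\eta_j(w)}\mapsto\ct{V(z)K_j^-(w)}\,e^{\eta_j(w)},
\]
with the contractions expanded in $w/z$. It rescales the $t_\beta$ and translates the
oscillators. Hence the $D_V(z)$ are invertible and commute with each other. Fix
$\lambda_i^\pm\in\C^*$ and an integer $\nu$ with $2\nu\ge\deg\rho_{ii}$ for all $i$. Put
$\nu_{(+,i,s)}=-\nu$, $\nu_{(-,i,s)}=\nu-\deg\rho_{ii}$, and
\begin{gather*}
A_\alpha(z)=z^{\nu_\alpha}t_\alpha e^{\xi_\alpha(z)}D_{A_\alpha}(z),\\
K_i^+(z)=\lambda_i^+D_{K_i^+}(z),\qquad K_i^-(z)=\lambda_i^-e^{\eta_i(z)}D_{K_i^-}(z).
\end{gather*}
Normal ordering places all the $D$'s on the right. For normally ordered monomials $V,V'$ in
these operators and their inverses we have
\[
V(z)V'(w)=\ct{V(z)V'(w)}\,\no{V(z)V'(w)}.
\]
The contraction is multiplicative in each argument and is expanded in $w/z$.

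\section{Free Field Realization of $U_q(\widehat\g)$}

Here we realize the trigonometric currents. Let $\cU$ be the algebra generated by the modes of
$e_i(z)=\sum_{m\in\mathbb Z}e_{i,m}z^{-m}$, $f_i(z)=\sum_{m\in\mathbb Z}f_{i,m}z^{-m}$ and
$K_i^\pm(z)=k_i^\pm\bar K_i^\pm(z)$. Here $k_i^\pm$ is invertible and $\bar K_i^\pm(z)$ is a
power series in $z^{\mp1}$ with constant term $1$. The relations are
\begin{gather}
[K_i^\pm(z),K_j^\pm(w)]=0,\qquad
K_i^+(z)K_j^-(w)=\frac{g_{ij}(x)}{g_{ij}(\gamma^{-2}x)}K_j^-(w)K_i^+(z),\label{R1}\\
\begin{aligned}
K_i^\pm(z)e_j(w)&=g_{ij}(x)\,e_j(w)K_i^\pm(z),\\
K_i^\pm(z)f_j(w)&=g_{ij}(\gamma^{\mp1}x)^{-1}f_j(w)K_i^\pm(z),
\end{aligned}\label{R2}\\
\begin{aligned}
G_{ij}(z,w)e_i(z)e_j(w)&=(-1)^{\delta_{ij}}G_{ji}(w,z)e_j(w)e_i(z),\\
G_{ji}(w,z)f_i(z)f_j(w)&=(-1)^{\delta_{ij}}G_{ij}(z,w)f_j(w)f_i(z),
\end{aligned}\label{R3}\\
[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
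\Bigl(\delta(\gamma^{-1}x)K_i^+(z)-\delta(\gamma x)K_i^-(z)\Bigr).\label{R4}
\end{gather}
In \eqref{R1} and \eqref{R2}, the factor accompanying $K_i^\pm(z)$ is expanded in $z^{\mp1}$.

In the Cartan case, $U_q(\widehat\g)$ at level $k$ is the quotient of $\cU$ by
$k_i^+k_i^-=1$ and the Serre relations
\begin{equation}\label{Serre}
\operatorname*{Sym}_{z_1,\dots,z_m}\sum_{l=0}^{m}(-1)^l\begin{bmatrix}m\\l\end{bmatrix}_{q_i}
e_i(z_1)\cdots e_i(z_l)e_j(w)e_i(z_{l+1})\cdots e_i(z_m)=0,
\end{equation}
where $i\ne j$ and $m=1-a_{ij}$, together with the same relations for $f$. We omit the degree
operator. The usual Cartan currents are $\psi_i^\pm(z)=K_i^\pm(q^{\pm k/2}z)$. In the Cartan
case we take $\lambda_i^\pm=q^{\pm\lambda_i}$ with $\lambda_i\in\C$, so that $k_i^+k_i^-=1$
on $\cF$.

\begin{df}
For $\epsilon=\pm$, $l\le j$ and $l\sim j$, put
\begin{align*}
X^\epsilon_{l,j}(w)&=\no{\prod_{i=l}^{j-1}A^\epsilon_{i,j-1}(q_j^{\epsilon(j-i)}w)
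\prod_{i=l}^{j}A^\epsilon_{i,j}(q_j^{\epsilon(j-i)}w)^{-1}},\\
B^\epsilon_{l,j}(w)&=\no{X^\epsilon_{l,j}(\gamma^\epsilon w)K_j^\epsilon(\gamma^\epsilon w)}.
\end{align*}
Let $\sigma^+_{ij}(z,w)=\rho_{ij}(z,w)$ and $\sigma^-_{ij}(z,w)=\omega_{ij}^{-1}\rho_{ji}(w,z)$.
The currents on $\cF$ are
\begin{equation}\label{currents}
e_i(z)=\sum_{\epsilon,s}A^\epsilon_{i,s}(z),\qquad
f_j(w)=\frac{-1}{(q_j-q_j^{-1})^2}\sum_{\epsilon,l}
\frac{B^\epsilon_{l,j}(w)}{\sigma^\epsilon_{jj}(\gamma^\epsilon w,\gamma^\epsilon w)}.
\end{equation}
\end{df}

For one-point chains we write $A_i^\epsilon$, $B_i^\epsilon$, $t_{\epsilon,i}$,
$\xi_{\epsilon,i}$. In the Cartan case \eqref{currents} then reads
\begin{align*}
e_i(z)&=A_i^+(z)+A_i^-(z),\\
f_i(z)&=-\frac{\no{A_i^+(q^kz)^{-1}K_i^+(q^kz)}
+q_i^2\,\no{A_i^-(q^{-k}z)^{-1}K_i^-(q^{-k}z)}}{(q_i-q_i^{-1})^2}.
\end{align*}

\begin{thm}\label{trig}
For every $\gamma\in\C^*$, the operators $e_i(z),f_i(z),K_i^\pm(z)$ satisfy
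\eqref{R1}--\eqref{R4}. In the Cartan case they also satisfy the Serre relations for all
$i\sim j$.
\end{thm}

The proof uses two lemmas. The first is proved in the appendix.

\begin{lem}\label{contr}
Let $B=B^\epsilon_{l,j}$.
\begin{enumerate}
\item[(i)] The contractions with $K_i^\pm$ are
\begin{align*}
\ct{K_i^+(z)B(w)}&=g_{ij}(x/\gamma)^{-1},&\ct{B(w)K_i^+(z)}&=1,\\
\ct{K_i^-(z)B(w)}&=\omega_{ji},&\ct{B(w)K_i^-(z)}&=\omega_{ji}\,g_{ij}(\gamma x).
\end{align*}
\item[(ii)] For $\alpha=(\epsilon',i,s)$, the contractions $\ct{A_\alpha(z)B(w)}$ and
$\ct{B(w)A_\alpha(z)}$ are the same rational function. It is constant if
$\epsilon'\ne\epsilon$. If $\epsilon'=\epsilon$, it is
$\sigma^\epsilon_{ij}(z,\gamma^\epsilon w)\,Y^\epsilon(\gamma^{-\epsilon}x)$, where
\begin{equation}\label{Y}
Y^\epsilon(x)=\begin{cases}
y_j(q_j^{\epsilon(l-j-1)}x)^{-\epsilon}&(i,s)=(l,j),\\
y_j(q_j^{\epsilon(l-j)}x)^{\epsilon}&(i,s)=(l-1,j-1),\ i\sim j,\\
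1&\text{otherwise}.\end{cases}
\end{equation}
\item[(iii)] Give $\beta=(\epsilon,l,j)$ the sign $\epsilon$ and the colour $j$. These triples
can be ordered into an alphabet such that
$\ct{B_\beta(z)B_{\beta'}(w)}=c_{\beta\beta'}\,\phi_{\beta'\beta}(w,z)$, with nonzero
constants $c_{\beta\beta'}=c_{\beta'\beta}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{sum}
Let $V_\alpha$ be vertex operators indexed by an alphabet, and let
$c_{\alpha\beta}=c_{\beta\alpha}$ be constants. Form the sum of the $V_\alpha$ of each colour.
If $\ct{V_\alpha(z)V_\beta(w)}=c_{\alpha\beta}\phi_{\alpha\beta}(z,w)$, these sums satisfy the
first relation in \eqref{R3}. If the contraction is $c_{\alpha\beta}\phi_{\beta\alpha}(w,z)$,
they satisfy the second. In the Cartan case, both kinds of sums satisfy \eqref{Serre} for
$i\sim j$.
\end{lem}

\begin{proof}
Relation \eqref{R3} holds term by term, by the polynomial identity \eqref{exch}. It contains
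\eqref{Serre} for $a_{ij}=0$.

Let $j=i\pm1\sim i$, and consider contractions of the first kind. Fix $\alpha_1,\alpha_2$ of
colour $i$ and $\beta$ of colour $j$. We compute the coefficient of
$\no{V_{\alpha_1}(z_1)V_{\alpha_2}(z_2)V_\beta(w)}$ in \eqref{Serre}. The constants $c$ give a
common factor, which we drop. Let $g_a$ be $g_{ij}(z_a/w)$, expanded in $w/z_a$ if
$\alpha_a<\beta$ and in $z_a/w$ otherwise. Then
$\phi_{\alpha_a\beta}(z_a,w)=g_a\,\phi_{\beta\alpha_a}(w,z_a)$ as formal series. The three
products with $z_1$ to the left of $z_2$ contribute
$\phi_{\alpha_1\alpha_2}(z_1,z_2)\prod_a\phi_{\beta\alpha_a}(w,z_a)$ times
\[
g_1g_2-(q_i+q_i^{-1})g_1+1=\frac{(q_i^{-1}-q_i)\,w\,(z_1-q_i^2z_2)}{(q_iz_1-w)(q_iz_2-w)}.
\]
These series may be multiplied, because they are all expanded in a region where smaller
letters carry larger variables. The other three products give the same expression with the
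indices $1$ and $2$ exchanged. The two contributions cancel by \eqref{exch}, since
$G_{ii}(z_1,z_2)=z_1-q_i^2z_2$.

Inside a chain, contractions of the second kind are those of the first kind for the reversed
order and $q_i\to q_i^{-1}$. This substitution preserves \eqref{Serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trig}]
Relations \eqref{R1} and \eqref{R2} follow from \eqref{table} and Lemma \ref{contr}(i).
Relation \eqref{R3} and the Serre relations follow from Lemma \ref{contr}(iii) and Lemma
\ref{sum}. It remains to prove \eqref{R4}.

The expansions of $y_j(x)^{\pm1}$ at $\infty$ and at $0$ differ by
$\pm(q_j-q_j^{-1})\delta(q_j^{\mp1}x)$. Put $w'=\gamma^\epsilon w$ and
$c=q_j^{\epsilon(j-l)}$. By Lemma \ref{contr}(ii), the only commutators between the $A$'s and
the $B$'s that can be nonzero are
\begin{align*}
[A^\epsilon_{l,j}(z),B^\epsilon_{l,j}(w)]&=-\epsilon(q_j-q_j^{-1})\,\sigma^\epsilon_{lj}(z,w')\,
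\delta\Bigl(\frac{z}{cw'}\Bigr)\no{A^\epsilon_{l,j}(z)B^\epsilon_{l,j}(w)},\\
[A^\epsilon_{l,j-1}(z),B^\epsilon_{l+1,j}(w)]&=\epsilon(q_j-q_j^{-1})\,\sigma^\epsilon_{lj}(z,w')\,
\delta\Bigl(\frac{z}{cw'}\Bigr)\no{A^\epsilon_{l,j-1}(z)B^\epsilon_{l+1,j}(w)}.
\end{align*}
The second occurs only for $l<j$. In that case the two normally ordered products agree at
$z=cw'$, by the definition of $X^\epsilon_{l,j}$, so the two commutators cancel. For $l=j$ the
first normally ordered product equals $K_j^\epsilon(z)$ at $z=w'$. The coefficients in
\eqref{currents} now give \eqref{R4}.
\end{proof}

\section{Serre Relations and Highest Weight Modules}

In this section all chains are points, so that $\cF$ has $3n$ bosons. We show that $\cF$
yields modules over the full algebra $U_q(\widehat\g)$.

\begin{df}
A $\cU$-module $M$ is \emph{smooth} if $e_i(z)v$, $f_i(z)v$ and $K_i^+(z)v$ lie in $M((z))$
for all $v\in M$. A vector $v$ is a \emph{vacuum of type} $(\nu,\lambda)$ if, for all $i$,
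\[
K_i^+(z)v=\lambda_i^+v,\qquad k_i^-v=\lambda_i^-v,\qquad e_i(z)v,\ f_i(z)v\in z^{-\nu}M[[z]].
\]
\end{df}

The module $\cF$ is smooth. Since $2\nu\ge\deg\rho_{ii}$, the vector $1\in\cF$ is a vacuum of
type $(\nu,\lambda)$. Put $W=\cU\cdot1\subset\cF$.

\begin{thm}\label{univ}
Let $v$ be a vacuum of type $(\nu,\lambda)$ in a smooth $\cU$-module $M$. There is a unique
homomorphism $W\to M$ with $1\mapsto v$.
\end{thm}

\begin{proof}
Put $\tilde v=(v,1)\in M\oplus\cF$ and $\widetilde W=\cU\tilde v$. It suffices to show that
the projection $\widetilde W\to\cF$ is injective.

Let $\cP$ be the polynomial ring in the nonconstant modes of the $\bar K_i^-(z)$. Let
$\widetilde W_\ell$ be the $\cP$-span of the vectors obtained from $\tilde v$ by at most
$\ell$ modes of the $e_i$ and $f_i$. By \eqref{R1} and \eqref{R2}, these subspaces are stable
under the $K_i^\pm(z)$ and exhaust $\widetilde W$. By \eqref{R4}, the $e$'s and the $f$'s may
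be interchanged in $\overline W_\ell=\widetilde W_\ell/\widetilde W_{\ell-1}$.

\emph{A spanning set.} For $m+m'=\ell$ consider the $\overline W_\ell$-valued series
\begin{align*}
\Phi&=e_{i_1}(z_1)\cdots e_{i_m}(z_m)f_{j_1}(w_1)\cdots f_{j_{m'}}(w_{m'})\tilde v,\\
\Phi'&=\prod_{a<b}G_{i_ai_b}(z_a,z_b)\prod_{a<b}G_{j_bj_a}(w_b,w_a)\cdot\Phi.
\end{align*}
By \eqref{R3}, reordering the currents changes $\Phi'$ at most by a sign. Any current can be
moved next to $\tilde v$, so every exponent in $\Phi'$ is at least $-\nu$. Moreover $\Phi'$ is
skew-symmetric in the $z_a$ of each colour and in the $w_b$ of each colour. Hence
\[
\Phi'=\Delta\cdot\Bigl(\prod_az_a\prod_bw_b\Bigr)^{-\nu}\,\Xi,
\]
where $\Delta$ is the product of the corresponding Vandermonde determinants and $\Xi$ is a
power series, symmetric in each of these groups of variables.

By smoothness, $\Phi$ lies in $\overline W_\ell((z_1))\cdots((w_{m'}))$, where multiplication
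by a nonzero polynomial is invertible. The $G_{ij}$ are homogeneous, so each coefficient of
$\Phi$ is a finite combination of coefficients of $\Xi$. Thus $\overline W_\ell$ is spanned by
the vectors $R\,\Xi_\mu$. Here $R$ is a monomial of $\cP$, the index $\mu$ records the numbers
of variables of each colour and an orbit of monomials in them, and $\Xi_\mu$ is the
corresponding coefficient of $\Xi$.

\emph{Independence.} Grade $\cF$ by $\deg t_{\pm,i}=\pm1$. Then $A_i^+,B_i^-$ have degree $1$,
the operators $A_i^-,B_i^+$ have degree $-1$, and $K_i^\pm$ has degree $0$. Taking the
component of degree $\ell$ defines a map $\tp:\overline W_\ell\to\cF$. To compute it we replace
each $e_i$ by its $A_i^+$ term and each $f_j$ by its $B_j^-$ term. By \eqref{phi} and Lemma
\ref{contr}, the contractions
\[
\ct{A_i^+(z)A_j^+(w)},\qquad\ct{B_i^-(z)B_j^-(w)},\qquad\ct{A_i^+(z)B_j^-(w)}
\]
are nonzero constant multiples of $\zeta_{ij}(z,w)^{-1}$, $\zeta_{ji}(w,z)^{-1}$ and $1$.
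So, up to a nonzero constant,
\begin{equation}\label{top}
\tp\,\Xi=\prod_a t_{+,i_a}e^{\xi_{+,i_a}(z_a)}
\prod_b t_{-,j_b}^{-1}e^{(\eta_{j_b}-\xi_{-,j_b})(w_b/\gamma)}.
\end{equation}
The series $\bar K_i^-(z)$ acts on $\cF$ as multiplication by $e^{\eta_i(z)}$. The nonconstant
coefficients of the $3n$ series $e^{\xi_{+,i}}$, $e^{\eta_i-\xi_{-,i}}$, $e^{\eta_i}$ are
algebraically independent. The elements $\tp(R\,\Xi_\mu)$ are nonzero multiples of distinct
monomials in these coefficients and the $t$'s, so they are linearly independent. Hence $\tp$
is injective on every $\overline W_\ell$, and the projection is injective.
\end{proof}

We record a consequence of the proof, applied to $W$ itself. Let $\cU^+$ and $\cU^-$ be the
subalgebras generated by the modes of the $e_i$ and of the $f_i$. They are graded by the number
of modes of each colour. Write $|u|$ for the total number of modes in a homogeneous element
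$u$. Choose homogeneous $u_a\in\cU^+$ and $u'_b\in\cU^-$ such that $\{u_a1\}$ and $\{u'_b1\}$
are bases of $\cU^+1$ and $\cU^-1$. Then
\begin{equation}\label{basis}
\{R\,u_au'_b1:\ R\text{ a monomial of }\cP\}\quad\text{is a basis of }W.
\end{equation}
Indeed, the weight of $u_a1$ cannot be reached with fewer than $|u_a|$ modes. So the
$\tp(u_a1)$ are independent, and likewise the $\tp(u'_b1)$. Since $\ct{A^+_iB^-_j}$ is
constant, $\tp(R\,uu'1)$ is a nonzero multiple of $R\,\tp(u1)\tp(u'1)$, and the three factors
involve independent sets of variables. The vectors \eqref{basis} therefore give a basis of each
$\overline W_\ell$.

For the rest of the section we take the Cartan case. Let $\cJ^\pm\subset\cU^\pm$ be the ideals
generated by the coefficients of the Serre expressions. Put
\[
L=W\big/\,\cU(\cJ^++\cJ^-)W .
\]
We choose the $u_a$ so that a subfamily $\{u_a\}_{a\in J^+}$ lies in $\cJ^+$ and gives a basis
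of $\cJ^+1$. We choose the $u'_b$ and $J^-$ in the same way.

\begin{thm}\label{full}
Let $\g$ be symmetrizable, let $k$ and $\lambda$ be arbitrary, and let $\nu\ge0$.
\begin{enumerate}
\item[(i)] $L$ is a smooth $U_q(\widehat\g)$-module of level $k$. The vectors $R\,u_au'_b1$
with $a\notin J^+$ and $b\notin J^-$ form a basis of $L$. In particular $L\ne0$.
\item[(ii)] Every smooth $U_q(\widehat\g)$-module of level $k$ generated by a vacuum of type
$(\nu,\lambda)$ is a quotient of $L$.
\item[(iii)] If $\g$ is of finite type, every highest weight module of level $k$ is a quotient
of $L$, for $\nu=0$ and a suitable $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) follows from Theorem \ref{univ}. For (iii) we use the Drinfeld--Beck isomorphism
\cite{Beck}. The coefficients of $z^{-m}$ in $e_i(z),f_i(z),K_i^+(z)$ have weights
$\alpha_i+m\delta$, $-\alpha_i+m\delta$ and $m\delta$. So a highest weight module is smooth.
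These weights are positive roots for $m>0$, so the highest weight vector is a vacuum with
$\nu=0$.

For (i) we use Hernandez's triangular decomposition \cite[Theorem 3.2]{H}. It concerns the
quantum affinization $U$ at $\gamma=1$, for $q$ not a root of unity. It says that
multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, that $U^\pm$ is presented by
\eqref{R3} and the Serre relations, and that $U^0$ is the polynomial ring in the Heisenberg
modes over the group algebra of the Cartan torus.

Let $u$ be a noncommutative polynomial in the modes of the $e_i$. By \eqref{R4} and \eqref{R2},
\[
[u,f_j(w)]=K_j^+(\gamma w)\,u^+(\gamma w)-K_j^-(w/\gamma)\,u^-(w/\gamma),
\]
where $u^\pm(z)$ is a Laurent series in $z^{\mp1}$ whose coefficients are again such
polynomials. The series $u^\pm(z)$ do not depend on $\gamma$, because the first relation in
\eqref{R2} does not. Suppose that $u$ lies in the ideal generated by \eqref{R3} and
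\eqref{Serre}. At $\gamma=1$ the left side vanishes in $U$. The modes of $K_j^+$ and $K_j^-$
together are linearly independent in $U^0$. So the coefficients of $u^\pm(z)$ lie in the same
ideal. The same argument applies with $e$ and $f$ exchanged. Also, by \eqref{R2}, moving a mode
of $K_j^+$ or $K_j^-$ through an element of $\cJ^\pm$ leaves elements of $\cJ^\pm$.

By induction on the number of modes we obtain the following rule, for every $\gamma$. For
homogeneous $u\in\cU^+$ and $u'\in\cU^-$, the vector $[u,u']1$ is a combination of vectors
$R\,\hat u\hat u'1$ with $\hat u\in\cU^+$, $\hat u'\in\cU^-$ and
$|\hat u|+|\hat u'|<|u|+|u'|$. If $u\in\cJ^+$, we may take all $\hat u$ in $\cJ^+$. If
$u'\in\cJ^-$, we may take all $\hat u'$ in $\cJ^-$. The same reordering shows that
$Z=\cU(\cJ^++\cJ^-)W$ is spanned by the vectors $R\,uu'1$ with $u\in\cJ^+$ or $u'\in\cJ^-$.

Let $Z'\subset Z$ be the span of the basis vectors \eqref{basis} with $a\in J^+$ or
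$b\in J^-$. We show by induction on $|u|+|u'|$ that each of the above vectors $R\,uu'1$ lies in
$Z'$. Only $u'1$ matters, so we may assume $u'=u'_b$, with $b\in J^-$ if $u'\in\cJ^-$. Write
$u=\sum_ac_au_a+u_0$ with $u_01=0$. If $u\in\cJ^+$, only indices $a\in J^+$ occur and
$u_0\in\cJ^+$. In both cases the terms $c_aR\,u_au'_b1$ lie in $Z'$. The remaining term is
$R\,u_0u'_b1=R\,[u_0,u'_b]1$, which lies in $Z'$ by the rule and the induction hypothesis.
Hence $Z=Z'$, which gives the stated basis. It contains $1$, because $\cJ^\pm$ has no
component of degree zero.
\end{proof}

The passage from $W$ to $L$ is needed. Let $a_{ij}=a_{ji}=-1$ and $\nu=0$, and apply the left
side of \eqref{Serre}, summed over both orders of $z_1,z_2$, to $1$. Only the two products with
$e_j(w)$ on the right contribute to the coefficient of $z_1^{-1}z_2^{-1}t_{+,i}^2t_{+,j}$. This
coefficient is $2q_i\ne0$.

\section{Free Field Realization of $U_{q,p}(\widehat\g)$}

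We now pass to the elliptic currents by the twisting method of \cite{JKOS}. The chains are
again arbitrary. Fix $p$ and $p^*=\gamma^{-2}p$ with $0<|p|,|p^*|<1$. Write
\[
\bar g_{ij}(t)=\frac{g_{ij}(1/t)}{\omega_{ij}}=\exp\sum_{m>0}\chi_{ij,m}t^m,\qquad
\bar K_i^\pm(z)=\exp\sum_{m>0}\kappa^\pm_{i,m}z^{\mp m},
\]
and put
\[
g_{ij}(x;p)=g_{ij}(x)\prod_{s\ge1}\frac{\bar g_{ij}(p^s/x)}{\bar g_{ji}(p^sx)}.
\]

\begin{df}
The twistors are
\[
U_i^*(z)=\exp\sum_{m>0}\frac{p^{*m}}{1-p^{*m}}\kappa^-_{i,m}z^m,\qquad
U_i(z)=\exp\sum_{m>0}\frac{p^m}{1-p^m}\kappa^+_{i,m}(\gamma z)^{-m}.
\]
The twisted currents are
\begin{gather*}
\tilde e_i(z)=U_i^*(z)e_i(z),\qquad\tilde f_i(z)=f_i(z)U_i(z),\\
\Psi_i^\pm(z)=U_i^*(z)K_i^\pm(z)U_i(\gamma^{\mp1}z).
\end{gather*}
\end{df}

On each vector of $\cF$, the series $U_i(z)$ is a polynomial in $z^{-1}$. So the twisted
currents act on $\cF$ and on all its $\cU$-subquotients. The exchange relations below are read
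as identities of formal series. For this, the infinite product in $w/z$ is moved to the left
side, and the rational factor is treated as in \eqref{R1}--\eqref{R3}.

\begin{prop}\label{twist}
The twisted currents satisfy \eqref{R4} with $K^\pm$ replaced by $\Psi^\pm$, and
\begin{align*}
\tilde e_i(z)\tilde e_j(w)&=g_{ij}(x;p^*)\,\tilde e_j(w)\tilde e_i(z),\\
\tilde f_i(z)\tilde f_j(w)&=g_{ij}(x;p)^{-1}\tilde f_j(w)\tilde f_i(z),\\
\Psi^\pm_i(z)\tilde e_j(w)&=g_{ij}(x;p^*)\,\tilde e_j(w)\Psi_i^\pm(z),\\
\Psi^\pm_i(z)\tilde f_j(w)&=g_{ij}(\gamma^{\mp1}x;p)^{-1}\tilde f_j(w)\Psi_i^\pm(z),\\
\Psi_i^\epsilon(z)\Psi_j^{\epsilon'}(w)&=
\frac{g_{ij}(x;p^*)}{g_{ij}(\gamma^{\epsilon'-\epsilon}x;p)}\,
\Psi_j^{\epsilon'}(w)\Psi_i^\epsilon(z).
\end{align*}
\end{prop}

\begin{proof}
Relations \eqref{R1} and \eqref{R2} give
$[\kappa^+_{i,m},\kappa^-_{j,m'}]=\delta_{mm'}(1-\gamma^{2m})\chi_{ij,m}$ and
\begin{align*}
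[\kappa^+_{i,m},e_j(w)]&=\chi_{ij,m}w^me_j(w),&
[\kappa^+_{i,m},f_j(w)]&=-\gamma^m\chi_{ij,m}w^mf_j(w),\\
[e_i(z),\kappa^-_{j,m}]&=\chi_{ij,m}z^{-m}e_i(z),&
[f_i(z),\kappa^-_{j,m}]&=-\gamma^m\chi_{ij,m}z^{-m}f_i(z).
\end{align*}
In a product of two twisted currents, move each $U^*$ to the left and each $U$ to the right.
This produces the scalar $\prod_{s\ge1}\bar g_{ij}(p^{*s}/x)$ for $\tilde e_i(z)\tilde e_j(w)$,
the scalar $\prod_{s\ge1}\bar g_{ij}(p^s/x)^{-1}$ for $\tilde f_i(z)\tilde f_j(w)$, and $1$ for
$\tilde e_i(z)\tilde f_j(w)$. For $\tilde f_i(z)\tilde e_j(w)$ the scalar is also $1$, because
$p=\gamma^2p^*$ implies
\[
\frac{p^m}{1-p^m}+\frac{(1-\gamma^{2m})p^mp^{*m}}{(1-p^m)(1-p^{*m})}
-\frac{\gamma^{2m}p^{*m}}{1-p^{*m}}=0 .
\]
With \eqref{R3} and \eqref{R4} this gives the relations among $\tilde e$ and $\tilde f$.

The current $K_i^\pm(z)$ has the same commutators with the $\kappa$'s as the formal product
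$e_i(z)f_i(\gamma^{\mp1}z)$. So the scalars for $\Psi_i^\pm(z)$ are the products of those for
$\tilde e_i(z)$ and $\tilde f_i(\gamma^{\mp1}z)$. With \eqref{R1} and \eqref{R2} this gives the
remaining relations.
\end{proof}

Now take the Cartan case, with $0<|q|<1$, $p=q^{2r}$, $p^*=q^{2r^*}$ and $r^*=r-k$. Put
\[
\Theta_p(x)=\prod_{s\ge0}(1-p^sx)(1-p^{s+1}/x)(1-p^{s+1}),\qquad
[u]_r=q^{\frac{u^2}{r}-u}\Theta_p(q^{2u}),
\]
and define $[u]_{r^*}$ in the same way with $p^*$. For $x=q^{2u}$ we have
\begin{equation}\label{theta}
\begin{gathered}
g_{ij}(x;p)=q^{-b_{ij}}\frac{\Theta_p(q^{b_{ij}}x)}{\Theta_p(q^{-b_{ij}}x)},\\
S^r_{ij}(u):=\frac{[u+b_{ij}/2]_r}{[u-b_{ij}/2]_r}=x^{b_{ij}/r}g_{ij}(x;p).
\end{gathered}
\end{equation}
Let $h_i=\lambda_i+\sum_jb_{ij}N_j$, where $N_j$ is the total degree in the $t_\alpha$ of
colour $j$. Then $k_i^\pm=q^{\pm h_i}$, and $h_i$ acts on all subquotients of $\cF$. Let
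$P_i,Q_i$ satisfy $[P_i,Q_j]=-b_{ij}$ and act on
$\mathcal H=\C[e^{\pm Q_1},\dots,e^{\pm Q_n}]$.

\begin{df}
The elliptic Drinfeld currents on $\cF\otimes\mathcal H$ are
\begin{gather*}
E_i(z)=\tilde e_i(z)\,e^{Q_i}z^{-P_i/r^*},\qquad F_i(z)=\tilde f_i(z)\,z^{(P_i+h_i)/r},\\
H_i^\pm(z)=\Psi_i^\pm(q^{\pm k/2}z)\,e^{Q_i}(q^{\pm k/2}z)^{-P_i/r^*}(q^{\mp k/2}z)^{(P_i+h_i)/r}.
\end{gather*}
\end{df}

Following \cite{JKOS}, the Serre relations of $U_{q,p}(\widehat\g)$ are those of
$U_q(\widehat\g)$, rewritten in terms of $E_i$ and $F_i$ by these formulas. We use the same
definition when $\g$ is not of finite type.

\begin{thm}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, let $k\in\C$, and put $x=z/w=q^{2u}$. For any
choice of chains the following relations hold on $\cF\otimes\mathcal H$:
\begin{align*}
E_i(z)E_j(w)&=S^{r^*}_{ij}(u)\,E_j(w)E_i(z),\\
F_i(z)F_j(w)&=S^{r}_{ij}(u)^{-1}F_j(w)F_i(z),\\
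H_i^\pm(z)H_j^\pm(w)&=S^{r^*}_{ij}(u)\,S^r_{ij}(u)^{-1}H_j^\pm(w)H_i^\pm(z),\\
H_i^+(z)H_j^-(w)&=S^{r^*}_{ij}(u+\tfrac k2)\,S^r_{ij}(u-\tfrac k2)^{-1}H_j^-(w)H_i^+(z),\\
H_i^\pm(z)E_j(w)&=S^{r^*}_{ij}(u\pm\tfrac k4)\,E_j(w)H_i^\pm(z),\\
H_i^\pm(z)F_j(w)&=S^{r}_{ij}(u\mp\tfrac k4)^{-1}F_j(w)H_i^\pm(z),\\
[E_i(z),F_j(w)]&=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\Bigl(\delta(q^{-k}x)H_i^+(q^{-\frac k2}z)-\delta(q^kx)H_i^-(q^{-\frac k2}w)\Bigr).
\end{align*}
The Serre relations for $i\sim j$ also hold on $\cF\otimes\mathcal H$.

For one-point chains, $\cF$ has $3n$ bosons, and all relations of $U_{q,p}(\widehat\g)$ hold
on the nonzero subquotient $L\otimes\mathcal H$. If $\g$ is of finite type and $M$ is a highest
weight $U_q(\widehat\g)$-module of level $k$, then the $U_{q,p}(\widehat\g)$-module
$M\otimes\mathcal H$ is a quotient of $L\otimes\mathcal H$, for $\nu=0$ and a suitable
$\lambda$.
\end{thm}

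\begin{proof}
The operator $P_i+h_i$ commutes with $E_j(w)$, and $P_i$ commutes with $F_j(w)$. Also
$[P_i,E_j(w)]=-b_{ij}E_j(w)$ and $[P_i+h_i,F_j(w)]=-b_{ij}F_j(w)$. So the zero modes multiply
the exchange factor of two $E$'s by $x^{b_{ij}/r^*}$ and that of two $F$'s by $x^{-b_{ij}/r}$.
They also give
\[
[E_i(z),F_j(w)]=[\tilde e_i(z),\tilde f_j(w)]\,e^{Q_i}z^{-P_i/r^*}w^{(P_j+h_j)/r}.
\]
The zero modes of $H_i^\pm(z)$ contribute the product of the factors for $E_i(q^{\pm k/2}z)$
and $F_i(q^{\mp k/2}z)$. The displayed relations now follow from Proposition \ref{twist} and
\eqref{theta}. The twistors are built from the modes of $K_i^\pm$, so homomorphisms between
subquotients of $\cF$ intertwine the elliptic currents. The other statements therefore follow
from Theorems \ref{trig} and \ref{full}.
\end{proof}

For $\g=sl_3$, after $E_i(z)$ and $F_i(z)$ are divided by $z$, the displayed relations are
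those of the main theorem of \cite{K08}.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We compute the normal ordering and prove Lemma \ref{contr}. Write $q=q_j$ and $y=y_j$.

In $X^\epsilon_{l,j}$, all factors except $(A^\epsilon_{j,j})^{-1}$ come in pairs with the same
colour, sign and argument and with opposite exponents. So any factor of a contraction that
depends only on colours and signs is the same for $X^\epsilon_{l,j}$ as for
$(A^\epsilon_{j,j})^{-1}$. This covers the factors $\rho$, the contractions with $K^\pm$, and
the contractions with letters of the opposite sign. Part (i) follows at once from
\eqref{table}. Indicating only colours, we also get
\begin{equation}\label{cross}
\begin{gathered}
\ct{A^-_iB^+_j}=\ct{B^+_jA^-_i}=1,\qquad
\ct{A^+_iB^-_j}=\ct{B^-_jA^+_i}=\omega_{ij}^{-1},\\
\ct{B^+_j(z)B^-_{j'}(w)}=\omega_{jj'}\,g_{jj'}(x)^{-1},\qquad
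\ct{B^-_{j'}(w)B^+_j(z)}=\omega_{jj'}.
\end{gathered}
\end{equation}
In the same way, \eqref{exch} gives the identities of rational functions
\begin{equation}\label{swap}
\begin{aligned}
\ct{X_j(w)A_i(z)}&=g_{ij}(x)\ct{A_i(z)X_j(w)},\\
\ct{X_j(z)X_{j'}(w)}&=g_{jj'}(x)\ct{X_{j'}(w)X_j(z)}.
\end{aligned}
\end{equation}
It remains to treat equal signs. Let $\ct{\ }_0$ denote such a contraction with the factors
$\rho$ removed. It is $1$ between different chains.

\emph{Contraction of $A^+$ with $X^+$.} We claim that
\begin{equation}\label{AX}
\ct{A^+_{i,s}(z)X^+_{l,j}(w)}_0=Y^+(x),
\end{equation}
and argue by descending induction on $l$. We have $X^+_{j,j}=(A^+_{j,j})^{-1}$. The only letter
of the chain that precedes $(j,j)$ and has colour $j$ or $j\pm1$ is $(j-1,j-1)$. This gives
\eqref{AX} for $l=j$. Next,
\[
X^+_{l-1,j}(w)=\no{X^+_{l,j}(w)\,T(q^{j-l+1}w)},\qquad
T(w)=\no{A^+_{l-1,j-1}(w)A^+_{l-1,j}(w)^{-1}}.
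\]
Letters before $(l-1,j-1)$ or after $(l-1,j)$ contract trivially with $T$. Among the letters
strictly between these two, only $(l-2,j-1)$, if it exists, and $(l,j)$ have a colour equal or
adjacent to $l-1$. By \eqref{phi},
\[
\ct{A^+_{i,s}(z)T(w)}_0=\begin{cases}
y(qx)^{-1}&(i,s)=(l-1,j-1),\\
y(x/q)^{-1}&(i,s)=(l-1,j),\\
y(x)&(i,s)=(l-2,j-1)\text{ or }(l,j),\\
1&\text{otherwise}.\end{cases}
\]
Replace $x$ by $q^{l-j-1}x$. The factors at $(l-1,j-1)$ and $(l,j)$ cancel those in \eqref{Y}.
The other two factors are \eqref{Y} for $l-1$. This proves \eqref{AX}.

\emph{Contraction of $X^+$ with $X^+$.} By \eqref{AX}, only the factors $A^+_{l',j'}$ and
$A^+_{l'-1,j'-1}$ of $X^+_{l,j}(z)$ contribute to $\ct{X^+_{l,j}(z)X^+_{l',j'}(w)}_0$. For
$j\sim j'$ their contributions are
\[
\begin{array}{c|c|c}
 &A^+_{l',j'}&A^+_{l'-1,j'-1}\\ \hline
j'=j& y(x/q)\ \text{ if }l\le l'& y(qx)\ \text{ if }l<l'\\
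j'=j-1& y(x)^{-1}\ \text{ if }l\le l'&1\\
j'=j+1&1& y(x)^{-1}\ \text{ if }l<l'
\end{array}
\]
and $1$ in all other cases. Write $(l,j)\prec'(l',j')$ if $l<l'$, or if $l=l'$ and $j>j'$.
After restoring $\rho$, the table says that the contractions of the $X^+_{l,j}$ are given by
\eqref{phi} for the order $\prec'$.

\emph{The negative sign.} The negative letters are ordered in reverse. Hence
$\ct{A^-_{i',s'}(w)A^-_{i,s}(z)}_0$ is $\ct{A^+_{i,s}(z)A^+_{i',s'}(w)}_0$ with $q\to q^{-1}$.
The same substitution turns the shifts in $X^+$ into those in $X^-$. Therefore
$\ct{X^-_{l,j}(w)A^-_{i,s}(z)}_0=Y^-(x)$, and the contractions of the $X^-_{l,j}$ are given by
\eqref{phi} for the reverse of $\prec'$.

\emph{Conclusion.} Restoring $\rho$ and the contractions with $K_j^\pm$, we find
\begin{align*}
\ct{A^+_{i,s}(z)B^+_{l,j}(w)}&=\rho_{ij}(z,\gamma w)\,Y^+(x/\gamma),\\
\ct{B^-_{l,j}(w)A^-_{i,s}(z)}&=\omega_{ij}^{-1}\rho_{ji}(w/\gamma,z)\,Y^-(\gamma x).
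\end{align*}
In the opposite order, the factor $g_{ij}^{\pm1}$ from \eqref{swap} cancels against the
contraction with $K_j^\pm$. Together with \eqref{cross} this proves (ii).

Finally let $\beta,\beta'$ have the same sign and colours $j,j'$, and put $d=\deg\rho_{jj'}$.
By \eqref{table} and \eqref{swap},
\[
\ct{B_\beta(z)B_{\beta'}(w)}=c\,\ct{X_{\beta'}(w)X_\beta(z)},
\]
with $c=\gamma^{-d}$ for the sign $+$ and $c=\gamma^d\omega_{jj'}\omega_{j'j}$ for the sign
$-$. Order the negative triples first, by the reverse of $\prec'$, and then the positive
triples, by $\prec'$. The last formula and \eqref{cross} give (iii). \qed

\end{document}
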